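\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Cubature on Wiener Space for McKean-Vlasov SDEs\\ without Gradient Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the error estimates of Crisan and McMurray for the Taylor and Lagrange cubature methods for McKean-Vlasov SDEs with scalar interaction. It needs no Malliavin calculus and no non-degeneracy assumption on the coefficients, and it recovers the half order previously lost in the hypoelliptic case. The estimates stated for the Lagrange method turn out to be false for some partitions. We give a counterexample and prove corrected versions.
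\end{abstract}

\section{Introduction}

This paper concerns the approximation of $\EE f(X_T)$, where $f$ is smooth or merely Lipschitz and
\begin{equation}\label{eq:MKV}
X_t=x+\sum_{i=0}^d\int_0^t V_i\big(X_s,\EE\varphi_i(X_s)\big)\circ dB^i_s,\qquad x\in\RR^N .
\end{equation}
Here $(B^1,\dots,B^d)$ is a Brownian motion and $B^0_t=t$.

For ordinary SDEs, the cubature method of Lyons \& Victoir \cite{LV}, which builds on work of Kusuoka \cite{K01}, replaces $B$ on each time step by finitely many paths of bounded variation. Its analysis for Lipschitz $f$ relies on the gradient bounds of Kusuoka \& Stroock and Kusuoka \cite{KS,K03}. These are proved by Malliavin calculus, under a H\"ormander or UFG condition on the vector fields; see \cite{CG,CL} for the role of the drift.

Chaudru de Raynal \& Garc\'ia Trillos \cite{CRGT} applied cubature to \eqref{eq:MKV}, replacing $t\mapsto\EE\varphi_i(X_t)$ by Taylor polynomials, and treated Lipschitz $f$ under uniform ellipticity. Crisan \& McMurray \cite{CM} added a method based on Lagrange interpolation and analysed both methods under a uniform strong H\"ormander condition. For this they extend Kusuoka's integration by parts formulas to time-dependent coefficients, develop a generalised notion of solution for the backward PDE, and treat the elliptic and hypoelliptic cases separately. We know of no later simplification of their proof.

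We replace all of this by two observations. First, at scale $\rho$ the Lipschitz solution of the backward equation differs by $O(\rho^k)$, with $k$ as large as we wish, from a solution of the heat equation on a free nilpotent group. That equation does not depend on the coefficients, and its solutions are smooth by H\"ormander's theorem. Summing over dyadic scales gives the one-step cubature error. Second, the cubature chain is stable in mean square when the interaction term is perturbed, so no smoothing is needed to control that perturbation.

The ingredients have precedents. Passing to a free nilpotent group goes back to Rothschild \& Stein \cite{RS}. Approximating an SDE by a function of the truncated signature, at a cost involving only a Lipschitz constant, is used in \cite{K04,CL}. The dyadic comparison is the Campanato--Caffarelli approach to Schauder estimates, in the form given by Wang \cite{W}; see also the partial Schauder estimates of \cite{DK}. The stability argument is modelled on Milstein's mean-square convergence theorem \cite{M}. The telescoping argument for smooth $f$ comes from \cite{CRGT,CM}, and the comparison with cubature for the exact interaction term comes from \cite{CM}.

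\subsection{Cubature on Wiener Space}

Driving paths take values in $\RR^{1+d}$, with coordinate $0$ playing the role of time. For a word $\alpha=(\alpha_1,\dots,\alpha_k)$ in the letters $0,\dots,d$, put $|\alpha|=k$ and $\|\alpha\|=k+\#\{j:\alpha_j=0\}$. Let
\[
I^\alpha(\zeta)=\int_{s_1<\dots<s_k}\circ\, d\zeta^{\alpha_1}_{s_1}\cdots\circ d\zeta^{\alpha_k}_{s_k}
\]
be the iterated integral along a path $\zeta$. The dilation $\delta_\rho$ multiplies $\zeta^0$ by $\rho^2$ and the other coordinates by $\rho$. We write $B[h]$ for the path $(B^0,\dots,B^d)$ restricted to $[0,h]$.

\begin{definition}[\cite{LV}]
A cubature formula of degree $l\ge1$ is a random continuous path $\omega$ on $[0,1]$ that takes finitely many values, each of bounded variation with $\omega^0_s=s$, and satisfies $\EE I^\alpha(\omega)=\EE I^\alpha(B[1])$ for $\|\alpha\|\le l$.
\end{definition}

We fix such a formula and set
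\[
\omega[h]=\delta_{\sqrt h}\,\omega,\qquad p=(l-1)/2 .
\]

\subsection{Outline \& Main Results}

\begin{assumption}\label{ass}
For $i=0,\dots,d$, we have $\varphi_i\in\C_b^\infty(\RR^N;\RR)$ and $V_i\in\C_b^\infty(\RR^N\times\RR;\RR^N)$. That is, these functions and all their derivatives are bounded.
\end{assumption}

Equation \eqref{eq:MKV} then has a unique solution \cite{JMW}. Let $\mu_t$ be the law of $X_t$, let $\varphi=(\varphi_0,\dots,\varphi_d)$, and let $a(t)=\mu_t(\varphi)$. Fix a partition $\Pi=\{0=t_0<\dots<t_n=T\}$ with steps $h_j=t_{j+1}-t_j$ and mesh $|\Pi|$. For a curve $c:[t_j,t_{j+1}]\to\RR^{d+1}$, consider
\begin{equation}\label{eq:frozen}
dZ_t=\sum_{i=0}^d V_i(Z_t,c_i(t))\circ d\zeta^i_t,\qquad Z_{t_j}=y .
\end{equation}
Let $\Phi^c_j(y)$ be the value $Z_{t_{j+1}}$ when $\zeta$ is a copy of $\omega[h_j]$, chosen independently for each $j$, and put $Q^c_j\psi(y)=\EE\psi(\Phi^c_j(y))$. When $\zeta=B$ and $c=a$, we denote the transition operators by $P_{s,t}$ and write $P_j=P_{t_j,t_{j+1}}$.

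Both algorithms compute the finitely supported laws $\nu_j$ of the chain
\[
Y_0=x,\qquad Y_{j+1}=\Phi_j^{b_j}(Y_j),
\]
where $b_j$ is a polynomial built from $\nu_0,\dots,\nu_j$. Their error is $\E=\EE f(X_T)-\EE f(Y_n)$. Each method has its own $b_j$ and its own truncation error $\pi_j$.

\medskip\noindent\emph{Taylor method of order $q$.} Put $\LL_c=V_0(\cdot,c_0)+\frac12\sum_{i\ge1}V_i(\cdot,c_i)^2$ for $c\in\RR^{d+1}$. Consider the algebra generated by the functionals $F(\mu)=\mu\big(g(\cdot,\mu(\varphi))\big)$ with $g\in\C_b^\infty(\RR^N\times\RR^{d+1})$. By It\^o's formula, $\frac{d}{dt}F(\mu_t)=(\mathcal TF)(\mu_t)$, where
\[
\mathcal TF(\mu)=\mu\big(\LL_c g(\cdot,c)\big)+\mu\big(\nabla_c g(\cdot,c)\big)\cdot\mu(\LL_c\varphi)\quad\text{at }c=\mu(\varphi),
\]
and $\mathcal T$ is extended to the algebra by the product rule. Thus $a^{(k)}(t)=F_k(\mu_t)$, where $F_0(\mu)=\mu(\varphi)$ and $F_{k+1}=\mathcal TF_k$. Set
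\[
b_j(t)=\sum_{k=0}^qF_k(\nu_j)\frac{(t-t_j)^k}{k!},\qquad \pi_j=h_j^{q+1}.
\]

\noindent\emph{Lagrange interpolation method of order $r$.} Let $s_j=j\wedge(r-1)$. Take $b_j$ to be the polynomial of degree at most $s_j$ with $b_j(t_k)=\nu_k(\varphi)$ for $j-s_j\le k\le j$, and set
\[
\pi_j=\frac1{(s_j+1)!}\prod_{k=0}^{s_j}(t_{j+1}-t_{j-k}).
\]
Extrapolation amplifies errors when the steps grow quickly. To measure this, fix $\kappa\ge1$ and put
\[
\theta_k=1\vee\frac{h_k}{\kappa h_{k-1}},\qquad K_j=\prod_{k=j+1}^{n-1}\theta_k^{\,k\wedge(r-1)} .
\]
All the $K_j$ equal $1$ if $h_k\le\kappa h_{k-1}$ for every $k$.

\medskip
For Lipschitz $f$ we use three partitions, each with a parameter $\gamma\ge1$.
\begin{itemize}
\item The Kusuoka partition $\Pi^\gamma_n$ has $t_j=T(1-(1-j/n)^\gamma)$.
\item The partition $\Pi^{\gamma,r}_n$ of \cite{CM}, for $n>r$, has $h_{k-1}=Tn^{-r/k}$ for $1\le k\le r$, followed by the Kusuoka partition of $[t_r,T]$ into $n-r$ steps.
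\item The partition $\widehat\Pi^{\gamma,r}_n$ is $\Pi^\gamma_n$ with the extra points $2^{-k}t_1$, $1\le k\le\lceil r\log_2n\rceil$.
\end{itemize}

Constants $C$ may depend on $T$, $f$, the coefficients, the cubature formula, $q$, $r$, $\gamma$ and $\kappa$. They do not depend on $x$, $n$ or the partition.

\begin{theorem}\label{th:main}
Let Assumption \ref{ass} hold. If $f\in\C^\infty_b(\RR^N;\RR)$, then for every partition
\begin{align}
\text{Taylor:}\qquad&|\E|\le C\sum_j h_j^{(q+2)\wedge(p+1)},\label{eq:Ts}\\
\text{Lagrange:}\qquad&|\E|\le C\sum_j\big(1+|\Pi|^{1/2}K_j\big)\big(h_j\pi_j+h_j^{p+1}\big).\label{eq:Ls}
\end{align}
If $f$ is Lipschitz and $\gamma>l-1$, then
\begin{align}
\text{Taylor, on }\Pi^\gamma_n:\qquad&|\E|\le Cn^{-((q+1)\wedge p)},\label{eq:Tl}\\
\text{Lagrange, on }\Pi^{\gamma,r}_n\text{ with }r\le5:\qquad&|\E|\le Cn^{-(r\wedge4\wedge p)},\label{eq:Ll}\\
\text{Lagrange, on }\widehat\Pi^{\gamma,r}_n\text{ with any }r:\qquad&|\E|\le Cn^{-(r\wedge p)}.\label{eq:Lh}
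\end{align}
\end{theorem}

\begin{remark}
We compare this with \cite[Theorem 1.4]{CM}, as stated in the arXiv version.
\begin{enumerate}
\item For smooth $f$, that theorem asserts \eqref{eq:Ts}, and \eqref{eq:Ls} without the factor $1+|\Pi|^{1/2}K_j$. For Lipschitz $f$, it assumes absolutely continuous cubature paths and a uniform strong H\"ormander condition of order $m$. When $m=1$ it asserts the order $(q+1)\wedge p$ for the Taylor method and $(r-1)\wedge p$ for the Lagrange method on $\Pi^{\gamma,r}_n$, the latter with an extra factor $(1-r/n)^{-l/2}\ge1$. When $m\ge2$ it asserts half an order less.
\item Theorem \ref{th:main} therefore contains all the Taylor assertions. It contains the Lagrange assertions whenever $h_k\le\kappa h_{k-1}$ for all $k$ (smooth $f$), or $r\le5$ (Lipschitz $f$). It needs neither of the extra hypotheses and does not lose the half order.
\item We do not prove the Lagrange assertions without restriction, because they are false. Section \ref{sec:ex} gives a counterexample to all of them with $r=6$. The proof of \cite[Lemma 2.4]{CM} bounds the Lagrange basis polynomials by a constant depending only on $T$, and this fails on $\Pi^{\gamma,r}_n$. For $r\ge6$, \eqref{eq:Lh} restores the asserted order at the cost of $O(\log n)$ extra steps. On $\Pi^{\gamma,r}_n$ itself we obtain \eqref{eq:general} for every $r$, but we do not determine exactly which pairs $(r,l)$ with $r\ge6$ retain the asserted order.
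\end{enumerate}
\end{remark}

Section \ref{sec:prelim} collects one-step estimates and Section \ref{sec:proof} sums them. The dyadic argument is in Appendix \ref{sec:app}.

\section{Preliminary results}\label{sec:prelim}

Write $\|\psi\|_k$ for the norm of $\C^k_b(\RR^N)$, and $\|c\|$ for the supremum of a curve over the step under consideration. Call a curve \emph{regular} if its derivatives up to order $l+3$ are bounded by a constant $C$. The functionals $F_k$ are bounded, so $a$ is regular, and indeed each of its derivatives is bounded uniformly in $x$. The usual moment bounds for stochastic flows \cite[Chapter 4]{Kun} give, for $k\ge1$,
\begin{equation}\label{eq:flow}
\|P_{s,t}\psi\|_k\le C_k\|\psi\|_k,\qquad \operatorname{Lip}(P_{s,t}\psi)\le C\operatorname{Lip}(\psi).
\end{equation}

Given vector fields $W_0,\dots,W_d$, put $W_\alpha=W_{\alpha_1}\cdots W_{\alpha_k}$. Let $z\cdot\zeta$ be the endpoint of the solution of $dZ=\sum_iW_i(Z)\circ d\zeta^i$ started at $z$. Equation \eqref{eq:frozen} takes this form in the variable $z=(t,y)$, with
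\begin{equation}\label{eq:W}
W_0=\big(1,V_0(y,c_0(t))\big),\qquad W_i=\big(0,V_i(y,c_i(t))\big)\quad(i\ge1).
\end{equation}

\begin{lemma}[Stochastic Taylor expansion]\label{lem:taylor}
Let $\zeta$ be a path of length at most $L$ followed by $B[s]$, where $0\le s\le L$. For $0<\rho\le L$,
\begin{equation}\label{eq:taylor}
\EE\Big|\psi(z\cdot\delta_\rho\zeta)-\sum_{|\alpha|\le k}W_\alpha\psi(z)I^\alpha(\delta_\rho\zeta)\Big|\le C_{k,L}\,\rho^{k+1}\max_{k<|\alpha|\le k+2}\|W_\alpha\psi\|_\infty .
\end{equation}
Consequently, for $h\le1\vee T$,
\begin{equation}\label{eq:cub}
\big|\EE\psi(z\cdot B[h])-\EE\psi(z\cdot\omega[h])\big|\le Ch^{p+1}\max_{1\le|\alpha|\le l+2}\|W_\alpha\psi\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Iterate the chain rule. The remainder is a sum over $|\alpha|=k+1$ of $\rho^{\|\alpha\|}$ times an iterated integral of $W_\alpha\psi(Z)$ against $\zeta$. In It\^o form, each of these is a finite sum of iterated It\^o and Stieltjes integrals with innermost integrand $W_\alpha\psi(Z)$ or $\rho W_iW_\alpha\psi(Z)$. The $L^2$ bounds for such integrals give \eqref{eq:taylor}. For \eqref{eq:cub}, take $k=l$ and $\rho=\sqrt h$. The terms with $\|\alpha\|\le l$ have the same mean under both drivers, and the others are $O(\rho^{l+1})$.
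\end{proof}

\begin{lemma}\label{lem:step}
Let $c,c'$ be continuous curves on $[t_j,t_{j+1}]$ and let $y,y'\in\RR^N$.
\begin{enumerate}
\item Along each cubature path,
\[
\big|(\Phi_j^c(y)-y)-(\Phi_j^{c'}(y')-y')\big|\le Ch_j^{1/2}\big(1\wedge(|y-y'|+\|c-c'\|)\big).
\]
\item If $c$ is regular and $\|\nabla\psi\|_{l+1}\le1$, then
\[
\big|(Q_j^c\psi-\psi)(y)-(P_j\psi-\psi)(y')\big|\le Ch_j\big(|y-y'|+\|c-a\|+h_j^p\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The $V_i$ are bounded and Lipschitz, and $\omega[h_j]$ has length at most $Ch_j^{1/2}$. So part 1 follows from Gronwall's inequality.

For part 2, let $Z$ and $Z'$ solve \eqref{eq:frozen} with $\zeta=B$ and data $(c,y)$ and $(a,y')$ respectively. By \eqref{eq:cub}, we may replace $Q^c_j\psi(y)$ by $\EE\psi(Z_{t_{j+1}})$ at a cost $Ch_j^{p+1}$. By It\^o's formula, what remains is
\[
\int_{t_j}^{t_{j+1}}\EE\big[\LL_{c(t)}\psi(Z_t)-\LL_{a(t)}\psi(Z'_t)\big]\,dt .
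\]
The function $(y,c)\mapsto\LL_c\psi(y)$ is Lipschitz, and $\EE|Z_t-Z'_t|\le C(|y-y'|+\|c-a\|)$.
\end{proof}

The next result takes the place of the gradient bounds. It is proved in Appendix \ref{sec:app}.

\begin{proposition}\label{prop:key}
If $f$ is Lipschitz, then for every $j$
\[
\big\|(Q^a_j-P_j)P_{t_{j+1},T}f\big\|_\infty\le Ch_j^{p+1}(T-t_j)^{-l/2}.
\]
\end{proposition}

\begin{lemma}[Partitions]\label{lem:part}
Let $\gamma>l-1$ and let $n$ be large.
\begin{enumerate}
\item On each of the three partitions, $|\Pi|\le C/n$ and $\sum_jh_j^{p+1}(T-t_j)^{-l/2}\le Cn^{-p}$.
\item Consider the Lagrange method with $\kappa=2\gamma$. On $\widehat\Pi^{\gamma,r}_n$ and $\Pi^{\gamma,r}_n$ we have $\pi_j\le Cn^{-r}$. On $\widehat\Pi^{\gamma,r}_n$ all the $K_j$ equal $1$. On $\Pi^{\gamma,r}_n$ we have $K_j=1$ for $j\ge r-1$, and
\[
K_{k-1}\le n^{\frac r{k+1}+\dots+\frac rr}\qquad(1\le k<r).
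\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Pi^\gamma_n$, put $k=n-j$. Then $T-t_j=T(k/n)^\gamma$ and $h_j\le\gamma Tn^{-\gamma}k^{\gamma-1}$. As $\gamma/2>p$, the sum in part 1 is at most $Cn^{-\gamma/2}\sum_{k=1}^nk^{\gamma/2-p-1}\le Cn^{-p}$. The additional steps of the other two partitions lie in $[0,C/n]$ and contribute at most $Cn^{-p-1}$.

In part 2, if $j\ge r-1$ then $\pi_j$ has $r$ factors of size at most $C/n$. If $j<r-1$, then $\pi_j\le Ch_0\le Cn^{-r}$ on $\widehat\Pi^{\gamma,r}_n$, and $\pi_j\le Ch_j^{j+1}\le Cn^{-r}$ on $\Pi^{\gamma,r}_n$. The steps of a Kusuoka partition are non-increasing, so $h_k\le2\gamma h_{k-1}$ except on $\Pi^{\gamma,r}_n$ with $k<r$. In that case $(h_k/h_{k-1})^k=n^{r/(k+1)}$.
\end{proof}

Finally we compare $b_j$ with $a$. Put
\[
\varepsilon_j=\sup_{\|\psi\|_{l+2}\le1}|\nu_j(\psi)-\mu_{t_j}(\psi)|,\qquad e_j=\nu_j(\varphi)-a(t_j).
\]

\begin{lemma}[Polynomial approximations]\label{lem:poly}
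There is a regular curve $c_j$ on $[t_j,t_{j+1}]$ with $\|c_j-a\|\le C(\pi_j+\varepsilon_j)$. For the Taylor method $c_j=b_j$. For the Lagrange method
\begin{equation}\label{eq:bc}
K_j\|b_j-c_j\|\le C\sum_{i=j-s_j}^{j-1}K_i\,|e_{i+1}-e_i| .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Taylor method.} The functionals $F_k$ are bounded, so $b_j$ is regular. They also satisfy $|F_k(\nu_j)-F_k(\mu_{t_j})|\le C\varepsilon_j$. Indeed, this is clear for the generators of the algebra, and it is preserved by sums and products. Now apply Taylor's formula to $a$.

\emph{Lagrange method.} Let $\hat a_j$ interpolate $a$ at $t_{j-s_j},\dots,t_j$, and put $c_j=\hat a_j+e_j$. Divided differences of $a$ are bounded by its derivatives. Hence Newton's formula shows that $c_j$ is regular and that $\|\hat a_j-a\|\le C\pi_j$. In terms of the Lagrange basis polynomials $L_k$ for these nodes,
\[
b_j-c_j=\sum_k(e_k-e_j)L_k=\sum_{i=j-s_j}^{j-1}(e_{i+1}-e_i)\Big(\sum_{k>i}L_k-1\Big).
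\]
Since $K_j$ is non-increasing in $j$, it suffices to prove
\begin{equation}\label{eq:Lk}
\|L_k\|\le C_{r,\kappa}\,K_{k-1}/K_j\qquad(k\ge1).
\end{equation}
Let $t_i\ne t_k$ be a node and put $k'=i\vee k$. For $t\in[t_j,t_{j+1}]$, the corresponding factor of $L_k$ satisfies
\[
\Big|\frac{t-t_i}{t_k-t_i}\Big|\le1+\frac{h_{k'}+\dots+h_j}{h_{k'-1}}\le C_{r,\kappa}\,\theta_{k'}\cdots\theta_j .
\]
In the product of these bounds over $i$, a given $\theta_{k''}$ with $k\le k''\le j$ occurs $k''-(j-s_j)\le k''\wedge(r-1)$ times. This proves \eqref{eq:Lk}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

For both methods, put
\[
R_j=\pi_j+h_j^p,\qquad J_j=h_j^{1/2}\big(1\wedge\|b_j-c_j\|\big),\qquad \sigma_j=h_j(R_j+\varepsilon_j)+J_j .
\]

\subsection{Smooth bounded terminal condition}

Use part 1 of Lemma \ref{lem:step} to replace $b_j$ by $c_j$, and then part 2 with $y=y'$. Together with Lemma \ref{lem:poly}, this gives
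\begin{equation}\label{eq:local}
\|(Q_j^{b_j}-P_j)\psi\|_\infty\le C\sigma_j\|\psi\|_{l+2}.
\end{equation}
Insert this and \eqref{eq:flow} in the telescoping sum
\[
\nu_j(\psi)-\mu_{t_j}(\psi)=\sum_{i<j}\nu_i\big((Q_i^{b_i}-P_i)P_{t_{i+1},t_j}\psi\big),
\]
and apply the discrete Gronwall inequality. We obtain
\begin{equation}\label{eq:weak}
\varepsilon_j\le C\sum_{i<j}\sigma_i\le C\sum_{i<j}(h_iR_i+J_i).
\end{equation}

\subsubsection{Taylor method}
Here $J_j=0$, so \eqref{eq:weak} gives \eqref{eq:Ts}.

\subsubsection{Lagrange interpolation method}
We may assume that $|\Pi|$ is smaller than a suitable constant, since otherwise \eqref{eq:Ls} follows from $|\E|\le2\|f\|_\infty$. We have
\[
e_{i+1}-e_i=\nu_i\big((Q_i^{b_i}-P_i)\varphi\big)+(\nu_i-\mu_{t_i})(P_i\varphi-\varphi).
\]
The function $P_i\varphi-\varphi=\int_{t_i}^{t_{i+1}}P_{t_i,t}\LL_{a(t)}\varphi\,dt$ has $\C_b^{l+2}$ norm at most $Ch_i$. So $|e_{i+1}-e_i|\le C\sigma_i$ by \eqref{eq:local}, and \eqref{eq:bc} yields
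\begin{equation}\label{eq:KJ}
K_jJ_j\le C|\Pi|^{1/2}\sum_{i=j-s_j}^{j-1}K_i\sigma_i .
\end{equation}
Let $\Sigma_j=\sum_{i<j}K_i\sigma_i$. Then $K_i\varepsilon_i\le C\Sigma_i$ by \eqref{eq:weak}, and $\sum_{i<j}K_iJ_i\le C|\Pi|^{1/2}\Sigma_j$ by \eqref{eq:KJ}. Hence
\[
\Sigma_j\le\sum_{i<j}K_ih_iR_i+C\sum_{i<j}h_i\Sigma_i+C|\Pi|^{1/2}\Sigma_j .
\]
Absorb the last term and apply Gronwall's inequality to get $\Sigma_n\le C\sum_jK_jh_jR_j$. Therefore
\begin{equation}\label{eq:sumJ}
\sum_jJ_j\le C|\Pi|^{1/2}\sum_jK_jh_jR_j ,
\end{equation}
and \eqref{eq:weak} gives \eqref{eq:Ls}.

\subsection{Lipschitz terminal condition}

We may assume that $n$ is large, since the coefficients are bounded. Run a second chain $\bar Y_0=x$, $\bar Y_{j+1}=\Phi^a_j(\bar Y_j)$ along the same random cubature paths as $Y$. We write $Y_T$ and $\bar Y_T$ for the final values of the two chains. Telescoping, Proposition \ref{prop:key} and Lemma \ref{lem:part} give
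\[
|\EE f(X_T)-\EE f(\bar Y_T)|\le Cn^{-p}.
\]

It remains to bound $D_j=\|Y_j-\bar Y_j\|_{L^2}$. Let $\eta=\max_j(R_j+\varepsilon_j)$ and
\[
\xi_j=\big(\Phi_j^{c_j}(Y_j)-Y_j\big)-\big(\Phi_j^a(\bar Y_j)-\bar Y_j\big).
\]
Apply Lemma \ref{lem:step}, using part 2 for the coordinate functions with $c=c_j$ and with $c=a$. This gives
\[
|\xi_j|\le Ch_j^{1/2}\big(|Y_j-\bar Y_j|+\eta\big),\qquad \big|\EE[\xi_j\mid Y_j,\bar Y_j]\big|\le Ch_j\big(|Y_j-\bar Y_j|+\eta\big).
\]
Expanding the square, we find $\|Y_j-\bar Y_j+\xi_j\|_{L^2}^2\le(1+Ch_j)(D_j\vee\eta)^2$. Replacing $c_j$ by $b_j$ moves the endpoint by at most $CJ_j$, so
\[
D_{j+1}\vee\eta\le(1+Ch_j)(D_j\vee\eta)+CJ_j .
\]
Thus $\|Y_T-\bar Y_T\|_{L^2}\le C(\eta+\sum_jJ_j)$. Bounding $\eta$ by \eqref{eq:weak}, we conclude that for both methods
\begin{equation}\label{eq:lip}
|\E|\le C\Big(n^{-p}+\max_j\pi_j+\sum_jJ_j\Big).
\end{equation}

\subsubsection{Taylor method}
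Here $J_j=0$ and $\pi_j\le Cn^{-(q+1)}$, which proves \eqref{eq:Tl}.

\subsubsection{Lagrange interpolation method}
Combine \eqref{eq:lip}, \eqref{eq:sumJ} and Lemma \ref{lem:part}. On $\widehat\Pi^{\gamma,r}_n$ this gives \eqref{eq:Lh} at once. On $\Pi^{\gamma,r}_n$, where $h_{k-1}=Tn^{-r/k}$ for $k\le r$, it gives
\begin{equation}\label{eq:general}
|\E|\le Cn^{-(r\wedge p)}+C\sum_{k=1}^{r-1}n^{\beta_k-(r\wedge\frac{rp}k)},\qquad
\beta_k=\frac r{k+1}+\dots+\frac rr-\frac rk-\frac12 .
\end{equation}
For $r\le4$ every $\beta_k$ is negative, and \eqref{eq:Ll} follows. For $r=5$ we have $(\beta_1,\dots,\beta_4)=(\frac{11}{12},\frac{11}{12},\frac1{12},-\frac34)$, and \eqref{eq:Ll} follows when $p\ge1$.

The remaining case is $p\le\frac12$. Use $J_j\le Cn^{-1/2}$ for $j<2r$. For $j\ge2r$ use \eqref{eq:KJ}, in which all the weights are then $1$. With \eqref{eq:weak} we get $\sum_jJ_j\le Cn^{-1/2}(1+\sum_jJ_j)$. Hence $\sum_jJ_j\le Cn^{-1/2}$, and \eqref{eq:lip} gives \eqref{eq:Ll}. \qed

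\section{Example}\label{sec:ex}

This section is not used in the proof of Theorem \ref{th:main}. It shows that the Lagrange estimates do need restrictions.

Take $N=d=1$, $x=1$, $f=\sin$ and $V_1\equiv1$, so that the equation is uniformly elliptic. Let $|\varphi_0|\le3$ with $\varphi_0(y)=y$ on $[0,2]$, and let $V_0(y,c)=c$ for $|c|\le4$. Use the Lagrange method with $r=6$ and $l=41$ on $\Pi^{\gamma,6}_n$, where $\gamma\in(40,41)$. The three Lagrange estimates of \cite{CM} would give $\E=O(n^{-6})$, $O(n^{-5})$ and $O(n^{-9/2})$. We show that, if $T$ is small, $|\E|$ has exact order $n^{-4.3}$.

Only the components of $a$, $b_j$ and $e_j$ with index $0$ matter, and we drop that index. We compute as if $V_0(y,c)=c$ for all $c$. The estimates below show that $\max_j\|b_j-a\|\to0$, so this changes nothing for large $n$.

We have $X_t=A(t)+B^1_t$ with $A'=a$. Since $a-A$ vanishes to infinite order at $0$, we have $a'(0)=a''(0)=1$. Likewise $Y_j$ is the sum of $A_j=1+\sum_{i<j}\int_{t_i}^{t_{i+1}}b_i$ and the cubature increments. By \eqref{eq:cub},
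\[
\EE\psi(Y_j)=\EE\psi(A_j+B^1_{t_j})+O(n^{-20})\qquad(\psi\in\C_b^\infty).
\]
Put $\Delta_j=A_j-A(t_j)$. Then $|e_j|\le\operatorname{Lip}(\varphi_0)|\Delta_j|+O(n^{-20})$. For $j\le5$, Gaussian tail bounds give $e_j=\Delta_j+O(n^{-20})$ provided $|\Delta_j|\le\frac12$. Moreover $e_0=0$ and
\[
\Delta_{j+1}-\Delta_j=\int_{t_j}^{t_{j+1}}(\hat a_j-a)\,dt+\sum_ke_k\int_{t_j}^{t_{j+1}}L_k\,dt ,
\]
where the first integral is $O(h_jn^{-6})$.

\emph{The first six steps.} Each is of larger order than the one before. So for $1\le k\le j\le5$,
\[
\int_{t_j}^{t_{j+1}}L_k\,dt\sim\frac{(-1)^{j-k}\,h_j^{j+1}}{(j+1)\,h_{k-1}^k\,h_k\cdots h_{j-1}}=\frac{(-1)^{j-k}\,T}{j+1}\,n^{\frac6{k+1}+\dots+\frac6j}.
\]
We find successively
\[
\Delta_1\sim-\frac{T^2}2n^{-12},\quad\Delta_2\sim-\frac{T^3}6n^{-9},\quad\Delta_3=O(n^{-8}),\quad\Delta_4=O(n^{-7}),\quad\Delta_5=O(n^{-5.5}).
\]
For $j=5$ the terms $k=1,2$ dominate, and
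\[
\Delta_6\sim\frac T6\big(n^{7.7}\Delta_1-n^{4.7}\Delta_2\big)\sim-\frac{T^3(3-T)}{36}\,n^{-4.3}.
\]

\emph{The later steps.} Let $j\ge6$, so that $t_0$ is no longer a node. For $k=1,2$ the denominator of $L_k$ is at least $h_1\cdots h_5$ in absolute value, whence $\|L_k\|=O(n^{3.7})$. For $k=3,4,5$, \eqref{eq:Lk} bounds $\|L_k\|$ by $O(n^{3.7})$, $O(n^{2.2})$ and $O(n)$ respectively. Thus the nodes with $k\le5$ contribute $O(n^{-4.3})$ to $\|b_j-a\|$, and they do so on at most five steps. For $k\ge6$, \eqref{eq:Lk} bounds $\|L_k\|$ independently of $T$ and $n$. Hence, with $C_1$ independent of $T$,
\[
|\Delta_{j+1}-\Delta_6|\le C_1T\max_{6\le k\le j}|\Delta_k|+O(n^{-5.3}).
\]
If $C_1T\le\frac14$, it follows that $|\Delta_j-\Delta_6|\le\frac13|\Delta_6|+O(n^{-5.3})$ for all $j\ge6$. Finally,
\[
\E=e^{-T/2}\big(\sin A(T)-\sin A_n\big)+O(n^{-20}),
\]
and $\cos A(T)>0$ when $T<\frac16$. So $|\E|$ has exact order $n^{-4.3}$.

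\appendix

\section{The one-step error for Lipschitz functions}\label{sec:app}

\subsection{The heat equation on the signature group}

For a continuous path $\zeta$ of bounded variation in $\RR^{1+d}$, whose time coordinate need not be increasing, let $S(\zeta)=(I^\alpha(\zeta))_{|\alpha|\le l+1}$. Let $G$ be the set of these truncated signatures. We write $g=(g^\alpha)$ for its elements and $g^0$ for the time increment. We use two classical results.

\begin{itemize}
\item \emph{The theorems of Chen and Chow} \cite[Chapter 7]{FV}. The set $G$ is a Lie group, and $S$ turns concatenation into multiplication. The signature solves $dS=\sum_iU_i(S)\circ d\zeta^i$, for left-invariant vector fields $U_0,\dots,U_d$ that generate the Lie algebra of $G$. The set $O=\{S(\zeta):\operatorname{length}(\zeta)<1\}$ is an open neighbourhood of the identity $\one$.
\item \emph{H\"ormander's theorem} \cite{H}. If smooth vector fields $U_0,\dots,U_d$ and their iterated brackets span every tangent space, then every distribution annihilated by $\mathcal H=U_0+\frac12\sum_{i\ge1}U_i^2$ is a smooth function.
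\end{itemize}

The same differential equation shows that $S(B[s])$ is a diffusion on $G$ with generator $\mathcal H$. Call a continuous function $v$ on an open subset of $G$ \emph{caloric} if $\mathcal Hv=0$ in the sense of distributions. If $F$ is bounded and continuous, then
\begin{equation}\label{eq:caloric}
g\mapsto\EE F\big(g\,S(B[\tau-g^0])\big)\quad\text{is caloric on }\{g^0<\tau\}.
\end{equation}
For $F\in\C_c^\infty(G)$ this is Kolmogorov's backward equation, because $U_0g^0=1$ and $U_ig^0=0$ for $i\ge1$. The general case follows by bounded pointwise approximation.

Dilations act on $G$ by $\delta_\rho S(\zeta)=S(\delta_\rho\zeta)$, and they preserve caloric functions. Put $O_\rho=\delta_\rho O$ and
\[
\Gamma_hv=\EE v\big(S(\omega[h])\big)-v(\one).
\]

\begin{lemma}\label{lem:model}
There is $\lambda\in(0,1]$ such that $\omega[\lambda]$ has length less than $1$ and, whenever $h\le\lambda\rho^2$ and $v$ is bounded and caloric on $O_\rho$,
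\[
|\Gamma_hv|\le C\big(\sqrt h/\rho\big)^{l+1}\sup_{O_\rho}|v| .
\]
\end{lemma}

\begin{proof}
By scaling, take $\rho=1$. Fix $\chi\in\C_c^\infty(O)$ equal to $1$ near $\one$. Choose $\lambda$ so small that the length condition holds and $\chi(S(\omega[h]))=1$ for all $h\le\lambda$. Put $\psi=\chi v$, so that $\Gamma_hv=\Gamma_h\psi$.

The bounded caloric functions on $O$ form a Banach space under the supremum norm, and by H\"ormander's theorem they are smooth. By the closed graph theorem, each derivative of $\psi$ is therefore bounded by a constant times $\sup_O|v|$. Now \eqref{eq:cub}, applied to the fields $U_i$, gives
\[
\big|\EE\psi(S(\omega[h]))-\EE\psi(S(B[h]))\big|\le Ch^{(l+1)/2}\sup_O|v| .
\]
Since $\mathcal H\psi=0$ near $\one$, applying Dynkin's formula $l$ times gives
\[
\big|\EE\psi(S(B[h]))-\psi(\one)\big|\le h^l\|\mathcal H^l\psi\|_\infty\le Ch^{(l+1)/2}\sup_O|v| .\qedhere
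\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

The constants below depend on $f$ only through its Lipschitz constant, so by truncation we may assume that $f$ is bounded. Extend $a$ to $[-T,0]$ by its Taylor polynomial of degree $l+3$ at $0$. Let $W_i$ be the fields \eqref{eq:W} with $c=a$, and put $u(t,y)=P_{t,T}f(y)$ for $|t|\le T$. By \eqref{eq:flow} and the boundedness of the coefficients,
\begin{equation}\label{eq:holder}
|u(t,y)-u(t',y')|\le C\big(|y-y'|+|t-t'|^{1/2}\big).
\end{equation}
Fix $z=(t,y)$ with $t=t_j$. Put $h=h_j$ and $\rho_0=\sqrt{T-t}$. We must prove
\begin{equation}\label{eq:goal}
\big|\EE u(z\cdot\omega[h])-u(z)\big|\le Ch^{(l+1)/2}\rho_0^{-l}.
\end{equation}
By \eqref{eq:holder} the left side is at most $C\sqrt h$, so we may assume that $h\le\lambda\rho_0^2$.

\medskip\noindent\emph{Step 1: a caloric approximation at each scale.} Let $\mathrm{pr}(t,y)=y$, and define the Taylor polynomial of the flow by
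\[
\Theta(g)=\sum_{|\alpha|\le l+1}g^\alpha\,(W_\alpha\mathrm{pr})(z).
\]
For $0<\rho\le\rho_0$ and $g\in O_\rho$, set
\[
v_\rho(g)=\EE\,u\Big(t+\rho^2,\ \Theta\big(g\,S(B[\rho^2-g^0])\big)\Big).
\]
This function is bounded and caloric, by \eqref{eq:caloric}. We claim that
\begin{equation}\label{eq:approx}
\big|v_\rho(S(\zeta))-u(z\cdot\zeta)\big|\le C\rho^{l+2}\qquad\text{whenever }\operatorname{length}(\delta_{1/\rho}\zeta)<1 .
\end{equation}
Indeed, put $g=S(\zeta)$ and let $\zeta'$ be $\zeta$ followed by $B[\rho^2-g^0]$. The Markov property gives $u(z\cdot\zeta)=\EE u(z\cdot\zeta')$. The time coordinate of $z\cdot\zeta'$ is $t+\rho^2$. By \eqref{eq:taylor} with $k=l+1$, its space coordinate is within $C\rho^{l+2}$ of $\Theta(S(\zeta'))$ in $L^1$. Since $S(\zeta')=g\,S(B[\rho^2-g^0])$ and $u$ is Lipschitz in space, \eqref{eq:approx} follows.

\medskip\noindent\emph{Step 2: summing over scales.} Let $\rho_k=2^{-k}\rho_0$, and let $M$ be the largest $k$ with $h\le\lambda\rho_k^2$. Then $\rho_M\le C\sqrt h$. A path that is admissible in \eqref{eq:approx} at scale $\rho_k$ is also admissible at scale $\rho_{k-1}$. So \eqref{eq:approx} and \eqref{eq:holder} give
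\[
\sup_{O_{\rho_k}}|v_{\rho_k}-v_{\rho_{k-1}}|\le C\rho_k^{l+2},\qquad\sup_{O_{\rho_0}}|v_{\rho_0}-u(z)|\le C\rho_0 .
\]
These differences are caloric, so Lemma \ref{lem:model} applies to each of them for $k\le M$:
\[
|\Gamma_hv_{\rho_M}|\le\big|\Gamma_h(v_{\rho_0}-u(z))\big|+\sum_{k=1}^M\big|\Gamma_h(v_{\rho_k}-v_{\rho_{k-1}})\big|\le Ch^{(l+1)/2}\Big(\rho_0^{-l}+\sum_{k\ge1}\rho_k\Big).
\]
Finally, apply \eqref{eq:approx} at scale $\rho_M$ to $\omega[h]$ and to the constant path. This gives
\[
\big|\EE u(z\cdot\omega[h])-u(z)-\Gamma_hv_{\rho_M}\big|\le C\rho_M^{l+2}\le Ch^{(l+2)/2}.
\]
Since $\sum_{k\ge1}\rho_k=\rho_0\le\sqrt T$, the last two displays prove \eqref{eq:goal}. \qed

\end{document}
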